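\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Exc}{Exc}

\title[Cylindricity and log liftability]
{Cylindricity and log liftability of log del Pezzo surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J26, 14J45, 14G17, 14R25}
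\keywords{Log del Pezzo surface, cylinder, log liftability, minimal model program}

\begin{document}

\begin{abstract}
In every positive characteristic, we prove that a normal projective surface containing a cylinder is log liftable. This answers a question of Lee, Nagaoka and Sawahara. Moreover, a log del Pezzo surface of any Picard rank contains a cylinder if and only if it has a log lift whose geometric generic fiber contains one. In Picard rank one, we turn this into a numerical criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A \emph{cylinder} in a normal surface is an open subset isomorphic to $\A^1\times Z$, where $Z$ is an affine curve. Cylinders govern the existence of additive group actions on affine cones (see \cite{KPZ11,CPPZ}). This paper determines how the cylindricity of a log del Pezzo surface in positive characteristic is related to its lifts to characteristic zero. The ground field $\Bbbk$ is algebraically closed.

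In characteristic zero, the Du Val del Pezzo surfaces without cylinders are those of Picard rank one and type $4\mathsf A_2$, $2\mathsf A_1+2\mathsf A_3$ or $2\mathsf D_4$ (see \cite{CPW16,CPPZ}). Lee, Nagaoka and Sawahara showed in \cite[Theorem 1.2]{LNS} that positive characteristic adds only the types $4\mathsf A_1+\mathsf D_4$, $8\mathsf A_1$ and $7\mathsf A_1$. None of the added surfaces is log liftable over the ring of Witt vectors $W(\Bbbk)$, which led them to the following question.

\begin{question}[{\cite[Question 1.3]{LNS}}]\label{ques}
In positive characteristic, is every log del Pezzo surface of Picard rank one that contains a cylinder log liftable over $W(\Bbbk)$?
\end{question}

In characteristic $p\geq7$, all log del Pezzo surfaces of Picard rank one are log liftable by Lacini's classification \cite{Lac} (see \cite[Section 3]{Nag25}). For $p=5$, Nagaoka listed the exceptions in \cite{Nag25}, and an analysis of that list gave the next result.

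\begin{theorem}[{\cite[Main Theorem]{LNS}}]\label{thm:LNS}
Question \ref{ques} has an affirmative answer in characteristic five.
\end{theorem}

We remove from Theorem \ref{thm:LNS} the assumptions on the characteristic, the Picard rank, the singularities and the anticanonical divisor. For log del Pezzo surfaces, we then find the exact converse. The statement needs two definitions.

Let $X$ be a projective klt surface, with minimal resolution $Y$ and reduced exceptional divisor $E$. A \emph{log lift} of $X$ is a lift of the pair $(Y,E)$ to characteristic zero (see Subsection \ref{subsec:lifts}). It is \emph{cylindrical} if $Y'\setminus E'$ contains a cylinder, where $(Y',E')$ is the geometric generic fiber.

A point $P\in X$ is \emph{cyclic} if it is smooth or the exceptional divisor $E_P$ over it is a chain. Otherwise $E_P$ consists of a central curve and three branches. Write $d(\cdot)$ for the determinant of the negative of the intersection matrix, with $d(0)=1$, and let $m_1,m_2,m_3$ be the determinants of the branches. We put
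\[
N_P\coloneqq
\begin{cases}
d(E_P)&\text{if $P$ is cyclic},\\[4pt]
\dfrac{4\,d(E_P)}{m_1m_2m_3\left(\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1\right)^2}&\text{otherwise}.
\end{cases}
\]
Over $\mathbb C$, this is the order of the local fundamental group.

\begin{maintheorem}
Let $X$ be a normal projective surface over an algebraically closed field $\Bbbk$ of characteristic $p>0$.
\begin{enumerate}[(1)]
\item If $X$ contains a cylinder, then $X$ is log liftable over $W(\Bbbk)$.
\item Let $X$ be a log del Pezzo surface of any Picard rank. Then $X$ contains a cylinder if and only if it has a cylindrical log lift over $W(\Bbbk)$. In that case, every log lift of $X$ is cylindrical.
\item Let $X$ be a log del Pezzo surface of Picard rank one. Then $X$ contains a cylinder if and only if it is log liftable over $W(\Bbbk)$ and
\begin{equation}\label{star}\tag{$*$}
X\text{ has at most one non-cyclic point, and }K_X^2N_P>4\text{ for some }P\in X.
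\end{equation}
\end{enumerate}
\end{maintheorem}

In characteristic zero, our proof shows that \eqref{star} alone characterizes cylindricity in Picard rank one (Propositions \ref{prop:nec} and \ref{prop:suf}). Since $K_X^2$ is determined by the Dynkin type, so is \eqref{star}. Together with \cite{Lac,Nag25}, this decides the cylindricity of every log del Pezzo surface of Picard rank one from its Dynkin type when $p\neq2,3$. We do not classify the log liftable surfaces for $p=2,3$.

No condition in (3) can be omitted. Type $4\mathsf A_1+\mathsf D_4$ in characteristic two fails only log liftability. For $p\geq5$, type $2\mathsf D_4$ fails only the first half of \eqref{star}, and type $4\mathsf A_2$ fails only the second half. In (2), the ampleness of $-K_X$ cannot be weakened to nefness and bigness (Proposition \ref{prop:example}).

Assertion (1) needs no classification: a cylinder forces the obstruction space $H^2(Y,T_Y(-\log E))$ to vanish. Most of the paper concerns the converse. For (3), we extract a divisor $S$ over $P$ with $(K+S)^2>0$ and study the second extremal ray of the resulting surface. The key step is Lemma \ref{lem:ray}. It shows that we either find a cylinder directly or can work with curves that deform with any log lift. In the latter case, a theorem of Miyanishi and Tsunoda \cite{MT84} applies on the generic fiber. We deduce (2) from (3) by a minimal model program with scaling of the pencil associated to a cylinder.

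Several ingredients are known. The vanishing in (1) is the usual restriction of forms to a ruling; compare \cite{FZ94} over $\mathbb C$. For deformations of $\A^1$-fibrations in characteristic zero, see \cite{GMM,DK16}. The necessity of $K_X^2N_P>4$ for a cyclic base point is \cite[Corollary 2.6]{LNS}, which builds on \cite{DK18}. Plt extractions and the two-ray game are used as in the work of Keel and McKernan \cite{KM99}. Palka and Pe{\l}ka \cite{PP} extended the theorem of Miyanishi and Tsunoda to positive characteristic, with exceptions for $p=2,3,5$.

The paper is arranged as follows. Section \ref{sect:2} collects constructions of cylinders and facts on pencils and plt extractions. Section \ref{sect:3} compares a surface with its lifts, and Section \ref{sect:4} treats Picard rank one. Section \ref{sect:5} proves the Main Theorem and gives the counterexample with nef and big anticanonical divisor.

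\section{Preliminaries}\label{sect:2}

\subsection{Notation and conventions}
The characteristic is arbitrary unless specified. A \emph{log del Pezzo surface} is a projective klt surface with ample anticanonical divisor; such a surface is rational. Rank means Picard rank. Curves are integral, and a \emph{negative curve} is one with negative self-intersection. A curve and its strict transforms often share a name. For a prime divisor $G$ over a pair $(V,B)$, we write $A_G(V,B)$ for the log discrepancy. The minimal resolution of a klt surface $X$ is always $\pi\colon Y\to X$, with reduced exceptional divisor $E$. Other minimal resolutions are marked by a tilde.

A \emph{forest} is a simple normal crossings (snc) divisor of smooth rational curves whose dual graph has no cycle. It is a \emph{chain} if the graph is a path. A \emph{star} with center $S$ is a forest formed by $S$ and disjoint chains, called \emph{branches}, each meeting $S$ in an end component. We use the following standard facts.

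\begin{enumerate}[(F1)]
\item The exceptional divisor of the minimal resolution of a klt point is a chain, or a star with three branches whose determinants satisfy $\sum 1/m_i>1$. Conversely, such a configuration of curves of self-intersection at most $-2$ on a smooth projective surface contracts to a klt point of a projective surface. Klt points are rational singularities. A normal surface birational over a surface with rational singularities has rational singularities and is $\Q$-factorial. See \cite[Section 3.3]{Kol13} and \cite{Art62,Lip69}.
\item For a curve $S\subset V$, the pair $(V,S)$ is plt at $x\in S$ if and only if either $V$ and $S$ are smooth at $x$, or the exceptional divisor of $\widetilde V$ over $x$ is a chain which meets $S$ once, transversely, in an end component. If $(V,S)$ is plt, then $S$ is smooth and $\Diff_S(0)=\sum(1-1/m_i)x_i$. Here the $x_i$ are the singular points of $V$ on $S$, and the $m_i\geq2$ are their determinants \cite[Section 3.3]{Kol13}. We denote the number of these points by $n(S)$.
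\item The cone and contraction theorems hold for $\Q$-factorial surfaces with a boundary, and the contractions preserve $\Q$-factoriality. Inversion of adjunction and the Koll\'ar--Shokurov connectedness theorem hold for surfaces \cite{Tan18}. A Mori fiber space from a normal surface to a curve is a $\P^1$-fibration.
\item Let $V$ be a smooth projective rational surface. A nef class $F$ with $F^2=0$ and $K_V\cdot F=-2$ is the fiber class of a $\P^1$-fibration. A reduced divisor $\Omega$ with $|K_V+\Omega|=\emptyset$ is a forest, since $h^1(\OO_\Omega)=h^0(K_V+\Omega)=0$.
\end{enumerate}

A \emph{plt Fano pair} is a plt pair $(V,S)$, where $V$ is a projective surface of rank one, $S$ is a curve, and $-(K_V+S)$ is ample. Then $V$ is a log del Pezzo surface. By adjunction, $S\simeq\P^1$ and $n(S)\leq3$.

\subsection{Constructing cylinders}
A cylinder in a normal surface is smooth. Thus $X$ contains a cylinder if and only if $Y\setminus E$ does. The next lemma is classical (see \cite{Miy01}).

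\begin{lemma}\label{lem:cyl}
Let $B$ be a reduced divisor on a normal projective surface $V$. Then $V\setminus B$ contains a cylinder in each of the following cases.
\begin{enumerate}[(1)]
\item There is a birational morphism $g\colon V\to V_1$ to a normal surface such that $V_1\setminus g_*B$ contains a cylinder.
\item There is a $\P^1$-fibration on $V$ whose general fiber $F$ satisfies $B\cdot F\leq1$.
\item The surface $V$ is smooth and rational, a chain $\Gamma\subset V$ supports a divisor of positive self-intersection, and each component of $B$ lies in $\Gamma$ or is disjoint from $\Gamma$.
\end{enumerate}
In particular, if $(V,S)$ is a plt Fano pair with $n(S)\leq2$, then $V\setminus S$ contains a cylinder.
\end{lemma}

\begin{proof}
For (1), shrink the base of the cylinder so that it avoids the finite set $g(\Exc(g))$. In (2), the fibration is trivial over a dense open set by Tsen's theorem, and the horizontal part of $B$ is empty or a section.

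For (3), we modify $\Gamma$ by blow-ups and contractions that preserve $V\setminus\Gamma$ and the hypotheses. Since $\Gamma$ is not negative definite, contracting $(-1)$-components eventually produces a component $F$ with $F^2\geq0$. By blowing up nodes of $\Gamma$ on $F$, or a point of $F$ when $\Gamma=F$, we obtain $F^2=0$. Suppose that $F$ has two neighbors $F_-$ and $F_+$. Blowing up $F\cap F_\pm$ and contracting $F$ changes $F_-^2$ by $\pm1$, and puts a new $0$-curve in the place of $F$. Hence we can arrange that $F_-^2=0$. Repeating this step, we may assume that $F$ is an end component. Then $F\cdot(\Gamma\cup B)\leq1$, so (F4) and (2) give a cylinder disjoint from $\Gamma\cup B$.

For the last assertion, apply (3) to the preimage of $S$ on $\widetilde V$, which is a chain by (F2). Take for $B$ the sum of $S$ and all exceptional curves.
\end{proof}

\subsection{Pencils associated to cylinders}
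Let $U\simeq\A^1\times Z$ be a cylinder in a normal projective rational surface. The smooth completion $\overline Z$ of $Z$ is $\P^1$. Let $H$ be the prime divisor $\{\infty\}\times\overline Z$ of $\P^1\times\overline Z$. On every normal projective model, the closures of the fibers of $U\to Z$ define a movable pencil $\LL$. We write $A_G(V,B+t\LL)$ for $A_G(V,B+tL)$, where $L\in\LL$ is general. The following is a variant of \cite[Lemma 2.1]{LNS}.

\begin{lemma}\label{lem:NF}
Let $V$ be a normal projective $\Q$-factorial surface birational to $U$, and suppose that $K_V+B+t\LL\equiv0$. If $A_G(V,B+t\LL)\geq1$ for every prime divisor $G$ of $U$, then $A_H(V,B+t\LL)\leq-1$.
\end{lemma}

\begin{proof}
Take a smooth projective surface $W$ dominating $V$ and $\P^1\times\overline Z$, and a general fiber $F$ of $W\to\overline Z$. Put $a_G\coloneqq A_G(V,B+t\LL)$. Then $K_W+tF+\sum_G(1-a_G)G\equiv0$. Every horizontal curve other than $H$ is a prime divisor of $U$. Intersecting with $F$ gives
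\[
a_H=-1-\sum_{G\neq H}(a_G-1)(G\cdot F)\leq-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
Let $(V,S)$ be a plt Fano pair with $n(S)=3$, and let $\LL$ be a movable pencil with $K_V+S+t\LL\equiv0$. Then $A_G(V,S+t\LL)\geq0$ for every $G$. In particular, $V\setminus S$ contains no cylinder.
\end{lemma}

\begin{proof}
For a general $L\in\LL$, adjunction gives $tL\cdot S=\sum_i1/m_i-1\leq1/m_j$ for $j=1,2,3$. Thus all coefficients of $\Diff_S(tL)$ are at most one. By inversion of adjunction, $(V,S+tL)$ is log canonical near $S$.

Suppose that $A_G(V,S+t\LL)<0$. Then the center of $G$ is a point $Q\notin S$, and the inequality persists for some rational $0<t'<t$. Put $\Theta\coloneqq\frac{t'}{\ell}(L_1+\dots+L_\ell)$, with $\ell\gg0$ and $L_i\in\LL$ general. The non-klt locus of $(V,S+\Theta)$ is the union of $S$ and a finite set containing $Q$. Since $-(K_V+S+\Theta)$ is ample, this contradicts the connectedness theorem. The last assertion follows from Lemma \ref{lem:NF}.
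\end{proof}

\subsection{Plt extractions}
Let $X$ be a projective klt surface. A \emph{plt extraction} $(T,S)$ at $P\in X$ is a projective birational morphism $\varphi\colon T\to X$ whose exceptional locus is a curve $S$ over $P$, with $(T,S)$ plt.

\begin{lemma}\label{lem:extract}
Let $W\to X$ be a resolution with snc exceptional divisor $\Sigma$, and let $\Theta\geq0$ be a $\Q$-divisor on $X$. Suppose that $\min_{G\subset\Sigma}A_G(X,\Theta)=0$. Then there is a plt extraction $(T,S)$ such that $S$ is a component of $\Sigma$ and $A_S(X,\Theta)=0$.
\end{lemma}

\begin{proof}
Let $\Theta_W$ be the strict transform. Over $X$, we have
\[
K_W+\Sigma+\Theta_W\equiv\sum_{G\subset\Sigma}A_G(X,\Theta)\,G.
\]
If the right side is nonzero, it is negative on one of its components $G$. Then $(K_W+\Sigma)\cdot G<0$, so we can contract $G$, and the pair $(W,\Sigma)$ stays dlt. We repeat this until only the components with $A_G(X,\Theta)=0$ remain. As $X$ is klt, the same argument with $\Theta=0$ allows us to continue until a single component $S$ remains. A dlt pair with irreducible boundary is plt.
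\end{proof}

\begin{lemma}\label{lem:volume}
Let $(T,S)$ be a plt extraction at $P$.
\begin{enumerate}[(1)]
\item If $P$ is cyclic, then $n(S)\leq2$. Otherwise, $n(S)=3$ and $S$ is the central curve of $E_P$.
\item We have $(K_T+S)^2\leq K_X^2-4/N_P$.
\end{enumerate}
Moreover, every point $P\in X$ has a plt extraction for which equality holds in (2).
\end{lemma}

\begin{proof}
Write $K_T+S=\varphi^*K_X+aS$ with $a>0$. Put $e\coloneqq-S^2$ and $\chi\coloneqq-(K_T+S)\cdot S=ae$. By (F2), we have $S\simeq\P^1$, $\chi=2-\sum(1-1/m_i)$ and $n(S)\leq3$. The preimage $\Gamma\subset\widetilde T$ of $P$ is a star with center $S$ and $n(S)$ branches.

If $\widetilde T\to Y$ is not an isomorphism, then $S$ is the exceptional curve of its last blow-up. As $E$ is snc, this gives $n(S)\leq2$. Also, if $\Gamma$ is a chain, then $P$ is cyclic. This proves (1).

Blow-ups preserve determinants, so $d(\Gamma)=d(E_P)$. Eliminating the branches from the intersection matrix gives $e=d(E_P)/\prod m_i$. Moreover, $(K_T+S)^2=K_X^2-\chi^2/e$. If $P$ is non-cyclic, then $\chi^2/e=4/N_P$ by definition. If $P$ is cyclic, put $m_i=1$ for a missing branch. Then
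\[
\frac{\chi^2}{e}=\frac{(m_1+m_2)^2}{m_1m_2N_P}\geq\frac4{N_P},
\]
with equality when $m_1=m_2$. This proves (2).

For the last assertion, extract the central curve if $P$ is non-cyclic, and blow up $P$ if it is smooth. If $E_P=E_1+\dots+E_s$ is a chain, attach to $E_i$ the integer
\[
u_i\coloneqq d(E_1+\dots+E_{i-1})-d(E_{i+1}+\dots+E_s).
\]
Then $u_1\leq0\leq u_s$. If no $u_i$ vanishes, blow up a node $E_i\cap E_{i+1}$ with $u_i<0<u_{i+1}$. The old integers do not change, and the new curve receives $u_i+u_{i+1}$. Continuing at the node of the new curve where the sign changes, the Euclidean algorithm produces a curve $S$ with integer zero. The other components have self-intersection at most $-2$. Contracting them, and the exceptional curves over the other points, gives a plt extraction with $m_1=m_2$.
\end{proof}

\begin{corollary}\label{cor:Fano}
Let $X$ be a log del Pezzo surface of rank one, and let $\LL$ be a movable pencil with $K_X+t\LL\equiv0$. Suppose that $A_G(X,t\LL)<0$ for some $G$. Then there is a plt extraction $(T,S)$ with $-(K_T+S)$ ample and $A_S(X,t\LL)<0$. In particular, $K_X^2N_P>4$ for $P=\varphi(S)$.
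\end{corollary}

\begin{proof}
Take a log resolution of $X$ containing $G$, and then a general $L\in\LL$. Lemma \ref{lem:extract} applies to $\Theta=cL$ for some $0<c<t$. The resulting divisor $S$ has $\ord_SL>0$, so $A_S(X,t\LL)<0$. The strict transform $L_T$ is nef and $L_T\cdot S>0$. Hence $-(K_T+S)\equiv(t-c)\varphi^*L+cL_T$ is ample. The inequality follows from Lemma \ref{lem:volume}.
\end{proof}

\section{Lifting to characteristic zero}\label{sect:3}

\subsection{Lifts of surfaces containing a cylinder}\label{subsec:lifts}
Suppose that $\mathrm{char}(\Bbbk)>0$. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $\Bbbk$. Let $Y$ be a smooth projective surface with an snc divisor $E$. A \emph{lift} of $(Y,E)$ over $R$ is a smooth projective $R$-scheme $\mathcal Y$ with a relative snc divisor $\mathcal E$ whose special fiber is $(Y,E)$. A prime denotes the geometric generic fiber.

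A normal projective surface is \emph{log liftable over $W(\Bbbk)$} if some log resolution lifts over $W(\Bbbk)$ together with its exceptional divisor. For a klt surface, it is equivalent to require this of the minimal resolution \cite[Lemma 3.3]{Nag25}. For brevity, we call a klt surface \emph{liftable} if it has a log lift over some $R$, or if $\mathrm{char}(\Bbbk)=0$.

Recall that a smooth rational curve $C\subset Y$ with $C^2\geq-1$ lifts to $\mathcal Y$, because its normal bundle has no $H^1$. If $C^2=-1$, then the lifted curve can be contracted, and the result is smooth and projective over $R$ (see \cite[Section 9]{KU85}).

\begin{proposition}\label{prop:lift}
Let $E$ be an snc divisor on a smooth projective surface $Y$. Suppose that there is a separable dominant morphism $f\colon\A^1\times Z\to Y\setminus E$ for a curve $Z$. Then
\[
H^2(Y,T_Y(-\log E))=H^2(Y,\OO_Y)=0,
\]
and $(Y,E)$ lifts over $W(\Bbbk)$.
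\end{proposition}

\begin{proof}
After shrinking $Z$, we may assume that $Z$ is smooth and that $f$ extends to a morphism $W\coloneqq\P^1\times Z\to Y$. Since $f^{-1}(E)\subset H\coloneqq\{\infty\}\times Z$ and $f$ is separable, pulling back forms gives injections
\[
H^0(Y,\Omega^1_Y(\log E)\otimes\omega_Y)\hookrightarrow H^0(W,\Omega^1_W(\log H)\otimes\omega_W),\qquad
H^0(Y,\omega_Y)\hookrightarrow H^0(W,\omega_W).
\]
On each fiber of $W\to Z$, the two bundles on $W$ restrict to $\OO(-3)\oplus\OO(-2)$ and $\OO(-2)$. So they have no nonzero sections, and Serre duality gives the vanishing.

The obstruction to extending a lift of $(Y,E)$ from $W_n(\Bbbk)$ to $W_{n+1}(\Bbbk)$ lies in $H^2(Y,T_Y(-\log E))$ (see \cite[Proposition 8.22]{EV92} and \cite[Section 2]{KN22}). The obstruction to extending an ample line bundle lies in $H^2(Y,\OO_Y)$. We obtain a polarized formal lift, which is algebraizable by Grothendieck's existence theorem.
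\end{proof}

\begin{proposition}\label{prop:open}
Let $E$ be an snc divisor on a smooth projective surface $Y$, and suppose that $Y\setminus E$ contains a cylinder $U\simeq\A^1\times Z$. Then $Y'\setminus E'$ contains a cylinder for every lift of $(Y,E)$.
\end{proposition}

\begin{proof}
Resolve the map $Y\dashrightarrow\overline Z$ by a sequence $\mu\colon W\to Y$ of point blow-ups outside $U$. The snc divisor $B\coloneqq\mu^{-1}(E)\cup\Exc(\mu)$ is disjoint from $U$. Thus a general fiber $F\simeq\P^1$ satisfies $B\cdot F\leq1$.

Each center lies on zero, one or two components of the boundary formed by $E$ and the previous exceptional curves. The corresponding stratum of the lift is smooth over $R$, so the center lifts to a section of it by Hensel's lemma. Blowing up these sections in turn gives a lift of $(W,B)$ such that $W'\setminus B'$ is open in $Y'\setminus E'$. The curve $F$ lifts to a smooth rational curve $F'$ with $F'^2=0$ and $B'\cdot F'\leq1$. Such a curve is a fiber of a $\P^1$-fibration, and Lemma \ref{lem:cyl}(2) applies.
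\end{proof}

\subsection{Curves on the two fibers}

\begin{lemma}\label{lem:compare}
Let $(\mathcal Y,\mathcal E)$ be a log lift of a log del Pezzo surface $X$.
\begin{enumerate}[(1)]
\item Lifting line bundles gives an isometry $\Pic(Y)\simeq\Pic(Y')$. It identifies the effective classes, the nef classes, and the classes of negative curves. Each negative curve of $Y$ lifts to $\mathcal Y$.
\item The pair $(Y',E')$ is the minimal resolution of a log del Pezzo surface with the same rank and Dynkin type as $X$.
\item Each birational morphism from $Y$ or from $Y'$ onto a smooth surface is a fiber of a morphism $\mathcal Y\to\mathcal Y_1$ of smooth projective $R$-schemes, which contracts corresponding negative curves on the two fibers. Assertion (1) holds for $\mathcal Y_1$.
\item If $Y\to V$ is a birational morphism onto a projective klt surface, then $V$ is liftable.
\end{enumerate}
\end{lemma}

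\begin{proof}
(1) Since $Y$ is rational, line bundles lift uniquely. By semicontinuity and Castelnuovo's criterion, $Y'$ is rational. Both Picard lattices are unimodular of rank $10-K_Y^2$, so the isometric embedding $\Pic(Y)\to\Pic(Y')$ is bijective.

A class that is effective on $Y'$ is effective on $Y$ by semicontinuity. Conversely, the components of $E$ lift by assumption. Let $C\not\subset E$ be a curve on $Y$. Since $\pi^*K_X-K_Y$ is effective and supported on $E$, we have $K_Y\cdot C<0$. Hence $\chi(\OO_Y(C))=p_a(C)-K_Y\cdot C>0$. Also, $H^2(\OO_Y(C))=0$, and the same vanishing holds on $Y'$ by semicontinuity. Thus the class of $C$ is effective on $Y'$.

The monoid of effective classes determines the nef classes. It also determines the classes of negative curves, which are its indecomposable elements of negative square. Finally, the line bundle lifting a negative curve $C$ has a section on the generic fiber. The closure of its divisor specializes to the unique member of $|C|$.

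(2) The class $\pi^*(-K_X)$ is nef and big on $Y'$. Any curve orthogonal to it is negative, so it is a component of $E'$ by (1). Now contract $E'$ by (F1).

(3) The $(-1)$-curves on the two fibers correspond by (1), and each can be contracted over $R$. A class on the contracted surface is effective exactly when its pullback is. So the effective monoids of the new fibers agree, which implies (1) for them. We conclude by induction.

(4) Apply (3) to $Y\to\widetilde V$. The exceptional curves of $\widetilde V\to V$ are negative, so they lift. Their lifts form a relative snc divisor, since the special fiber is snc.
\end{proof}

\subsection{Plt Fano pairs with three singular points}
Let $B$ be an snc divisor on a smooth projective rational surface $W$. We call a $\P^1$-fibration on $W$ \emph{Platonic} for $B$ if the following conditions hold.
\begin{itemize}
\item There are exactly three reducible fibers. Their supports $F_1,F_2,F_3$ are chains, and $F_i$ contains a unique $(-1)$-curve $C_i$, which is not an end component.
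\item There are two disjoint sections, meeting opposite ends of each $F_i$, and $B$ is the sum of these sections and $\sum_i(F_i-C_i)$.
\end{itemize}
In this case, $B$ consists of two stars with three branches, centered at the two sections. We need the following special case of the theorem of Miyanishi and Tsunoda.

\begin{theorem}[{\cite{MT84}; see also \cite[Chapter 2, Section 5]{Miy01}}]\label{thm:MT}
Let $(V,S)$ be a plt Fano pair in characteristic zero. Then the smooth locus of $V\setminus S$ contains a cylinder or is a Platonic $\A^1_*$-fiber space. In the latter case, it is isomorphic to $W\setminus B$ for a pair $(W,B)$ with a Platonic fibration.
\end{theorem}

\begin{lemma}\label{lem:Platonic}
Let $(V,S)$ be a plt Fano pair with $n(S)=3$, and suppose that $V$ is liftable. Let $E_V\subset\widetilde V$ be the exceptional divisor. Then $\widetilde V$ has a Platonic fibration for $S+E_V$, and $S$ is one of its two sections. In particular, $V\setminus S$ has a non-cyclic point.
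\end{lemma}

\begin{proof}
First let $\mathrm{char}(\Bbbk)=0$. By Lemma \ref{lem:three} and Theorem \ref{thm:MT}, we have $\widetilde V\setminus(S+E_V)\simeq W\setminus B$, where $(W,B)$ has a Platonic fibration. In both boundaries, each component with at most two neighbors has self-intersection at most $-2$. Take a minimal common resolution of the two completions. If one of its two projections is not an isomorphism, it contracts a boundary $(-1)$-curve with at most two neighbors. By minimality, this curve maps onto a boundary component of the other completion. That component has at most two neighbors and self-intersection at least $-1$, which is impossible. So the completions are isomorphic. As $S$ has three neighbors, it is one of the sections.

In positive characteristic, take a log lift of $V$. On $\widetilde V$, the smooth rational curve $S$ satisfies $K_{\widetilde V}\cdot S<0$, so it lifts. By Lemma \ref{lem:compare}(2) and (F2), the generic fiber gives a plt Fano pair $(V',S')$ with $n(S')=3$. By Lemma \ref{lem:compare}(1) and (F4), the fiber class of its Platonic fibration defines a $\P^1$-fibration on $\widetilde V$. The components of reducible fibers are exactly the negative curves orthogonal to this class. They correspond on the two surfaces, with the same intersection numbers. Hence the fibration on $\widetilde V$ is Platonic.
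\end{proof}

\section{Log del Pezzo surfaces of Picard rank one}\label{sect:4}
In this section, $X$ is a log del Pezzo surface of rank one in arbitrary characteristic.

\subsection{Necessity of the numerical condition}

\begin{proposition}\label{prop:nec}
If $X$ contains a cylinder, then $X$ satisfies \eqref{star}.
\end{proposition}

\begin{proof}
Let $U\simeq\A^1\times Z$ be a cylinder, and choose $t$ with $K_X+t\LL\equiv0$. Lemma \ref{lem:NF} gives $A_H(X,t\LL)\leq-1$, and Corollary \ref{cor:Fano} gives the inequality in \eqref{star}.

Let $T$ be the normalization of the graph of $X\dashrightarrow\overline Z$. Each exceptional curve of $T\to X$ is horizontal and disjoint from $U$, so $H$ is the only one. Thus $T$ is $\Q$-factorial of rank two, and all fibers of $T\to\overline Z$ are irreducible. We show that every point $Q\in T\setminus H$ is cyclic.

Let $C$ be the reduced fiber through $Q$. Then $(K_T+H+C)\cdot C=(K_T+H)\cdot C<0$. Hence the effective divisor $\Diff(H)$ on the normalization of $C$ has degree less than two. The pair $(T,C+H)$ is not plt at $C\cap H$. By inversion of adjunction, $\Diff(H)$ has a coefficient at least one over $C\cap H$, so its other coefficients are less than one. Therefore $(T,C)$ is plt at $Q$, and $Q$ is cyclic by (F2).
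\end{proof}

\subsection{The second extremal ray}

\begin{lemma}\label{lem:ray}
Let $(T,S)$ be a plt extraction of $X$ with $(K_T+S)^2>0$. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a $\P^1$-fibration on $T$ whose general fiber $F$ satisfies $S\cdot F\leq1$.
\item There is a birational contraction $\psi\colon T\to V$ of a curve $C\neq S$ such that $(V,S_V)$ is a plt Fano pair and $n(S_V)\leq n(S)$, where $S_V\coloneqq\psi(S)$.
\item There is a curve $C\subset X$ such that $-(K_X+C)$ is ample.
\end{enumerate}
If $-(K_T+S)$ is ample, then (a) or (b) holds.
\end{lemma}

\begin{proof}
Put $D\coloneqq-(K_T+S)$. We have $D^2>0$ and $D\cdot\varphi^*(-K_X)>0$, so $D$ lies in the positive cone of $T$. Also, $D\cdot S>0$. If $S$ is the only negative curve, then $D$ is ample by the Hodge index theorem and the Nakai--Moishezon criterion. The contraction of the second extremal ray then gives (a).

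Otherwise, let $C\neq S$ be a negative curve. It meets $S$, since $\rho(T)=2$. Define $b\in\Q$ by $(D-bC)\cdot C=0$, and put $M\coloneqq D-bC$. Note that $b<0$ if $D$ is ample. We have
\[
M\cdot D=M\cdot(D-2bC)=M^2=D^2-b^2C^2>0,\qquad(D-2bC)^2=D^2>0.
\]
Thus $M$ and $D-2bC$ lie in the positive cone, and are big. Pushing forward, we see that $-K_X-2b\varphi_*C$ is ample. So (c) holds if $b\geq\frac12$.

Suppose that $b<\frac12$; we prove (b). Since $(K_T+S+\frac12C)\cdot C<0$, there is a contraction $\psi\colon T\to V$ of $C$. We have
\[
\psi^*(K_V+S_V)=K_T+S+bC=-M.
\]
Hence $-(K_V+S_V)$ is ample. Moreover, $V\setminus S_V$ is klt. If $b\leq0$, then $(V,S_V)$ is plt and $\Diff_{S_V}(0)\leq\Diff_S(0)$, so (b) holds.

Let $0<b<\frac12$. On $\widetilde T$, let $\Omega$ be the sum of $S$, $C$ and all exceptional curves. Its pushforward to $V$ is $S_V$. Hence $|K_{\widetilde T}+\Omega|=\emptyset$, and $\Omega$ is a forest by (F4). The same holds for the image of $\Omega$ on any smooth surface between $\widetilde T$ and $V$. Let $\Gamma\subset\Omega$ be the star lying over $S$. Then $C$ meets $\Gamma$ exactly once, say in the component $J$. Write the pullback of $K_V+S_V$ as $K_{\widetilde T}+\sum_{G\subset\Omega}\beta_GG$. All $\beta_G$ are nonnegative, $\beta_S=1$, and $\beta_C=b$.

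\emph{Case 1: $\beta_J<1$.} Let $S=G_0,G_1,\dots,G_j=J$ be the path in $\Gamma$ from $S$ to $J$. Put $\alpha_i\coloneqq1-\beta_{G_i}$, so that $\alpha_0=0$ and $\alpha_j>0$. For $0<i<j$, adjunction on $G_i$ gives $\alpha_{i+1}=(-G_i^2)\alpha_i-\alpha_{i-1}$, where $-G_i^2\geq2$. Therefore $\alpha_j$ is a positive multiple of $\alpha_1$, and $\beta_{G_1}<1$. The different of $(V,S_V)$ on the normalization $S$ of $S_V$ has coefficient $\beta_{G_1}$ at $S\cap G_1$, and agrees with $\Diff_S(0)$ elsewhere. By inversion of adjunction, $(V,S_V)$ is plt. By (F2), we have $n(S_V)\leq n(S)$.

\emph{Case 2: $\beta_J\geq1$.} Let $\Lambda$ be the connected component of $\Omega-\Gamma$ containing $C$. It is exceptional over $V$. Let $G$ be the component of $\Lambda$ meeting $J$; initially $G=C$, so $\beta_G<\frac12$. Let $\sigma\geq0$ be the sum of the coefficients of the other neighbors of $G$. Adjunction on $G$ gives
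\[
(-G^2)(1-\beta_G)+\sigma=2-\beta_J\leq1.
\]
It follows that $G^2=-1$ and $\sigma\leq\beta_G$. Contract $G$. Since the image of $\Omega$ is a forest, $G$ had at most one neighbor in $\Lambda$. If such a neighbor exists, it now meets $J$ and has coefficient less than $\frac12$, so we can repeat the argument.

In this way we contract all of $\Lambda$ without changing the dual graph of $\Gamma$. We obtain a resolution of $V$ on which the preimage of $S_V$ is a star with center $S$ and $n(S)$ branches. Contracting $(-1)$-curves in the branches shows that the preimage on $\widetilde V$ is a star with at most $n(S)$ branches. Now (b) follows from (F2).
\end{proof}

\subsection{Sufficiency of the numerical condition}

\begin{lemma}\label{lem:end}
Suppose that $X$ is liftable and has at most one non-cyclic point. Let $(T,S)$ be a plt extraction at $P$ such that $S$ is a component of $E$. Suppose that $\psi\colon T\to V$ is a birational contraction of a curve $C\neq S$, and that $(V,S_V)$ is a plt Fano pair. Then $X$ contains a cylinder.
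\end{lemma}

\begin{proof}
The surface $V\setminus S_V$ is an open subset of $X\setminus\{P\}$. By Lemma \ref{lem:cyl}, we may assume that $n(S_V)=3$. Since $\widetilde T=Y$, the surface $V$ is liftable by Lemma \ref{lem:compare}(4). Lemma \ref{lem:Platonic} gives a Platonic fibration on $\widetilde V$, with sections $S$ and $S_0$, and a non-cyclic point of $X$ other than $P$. Hence $P$ is cyclic, and $n(S)\leq2$ by Lemma \ref{lem:volume}.

The map $S\to S_V$ is an isomorphism. So $C\cap S$ is a single point, $T$ is smooth there, and $\psi(C)$ is a singular point of $V$. We may assume that its exceptional divisor lies in $F_3$. Then $Y\to\widetilde V$ is an isomorphism away from $F_3$. On $Y$, the curve $C$ lies in the third fiber and meets the section $S$. Thus $C$ has multiplicity one in that fiber, and $S$ meets no other component of it.

A fiber of a $\P^1$-fibration can be blown down onto any component of multiplicity one. Let $g\colon Y\to Y_1$ contract all components of the third fiber except $C$. It is an isomorphism near $S$, so $S+F_1+S_0+F_2$ is a cycle of smooth rational curves on $Y_1$. Removing $C_2$ leaves a chain that contains $g_*E$. This chain contains a section and a whole fiber, so it supports a divisor of positive self-intersection. Lemma \ref{lem:cyl}(3) and (1) give a cylinder in $Y\setminus E$.
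\end{proof}

\begin{lemma}\label{lem:curve}
Suppose that $X$ is liftable and has at most one non-cyclic point. If $-(K_X+C)$ is ample for some curve $C$, then $X$ contains a cylinder.
\end{lemma}

\begin{proof}
Suppose first that $(X,C)$ is plt. If $n(C)\leq2$, apply Lemma \ref{lem:cyl}. If $n(C)=3$, then the Platonic fibration of Lemma \ref{lem:Platonic} satisfies $E\cdot F=1$, and Lemma \ref{lem:cyl}(2) applies.

Suppose that $(X,C)$ is not plt. We have $|K_Y+E+C|=\emptyset$, so $\pi$ is a log resolution of $(X,C)$ by (F4). Hence there is $0<c\leq1$ such that $(X,cC)$ is log canonical and $A_G(X,cC)=0$ for some $G\subset E$. Lemma \ref{lem:extract} gives a plt extraction $(T,S)$ with $S\subset E$ and
\[
K_T+S+cC_T=\varphi^*(K_X+cC),\qquad C_T\cdot S>0.
\]
For rational $c'<c$ close to $c$, the pair $(T,S+c'C_T)$ is plt, and
\[
-(K_T+S+c'C_T)=-\varphi^*(K_X+cC)+(c-c')C_T
\]
is ample. Contract the extremal ray not spanned by $S$. If this gives a fibration, then $S\cdot F\leq1$, and $T\setminus S$ contains a cylinder. If it is birational, then the image of $(T,S+c'C_T)$ is plt with anti-ample log canonical divisor. So the image of $(T,S)$ is a plt Fano pair, and Lemma \ref{lem:end} applies.
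\end{proof}

\begin{proposition}\label{prop:suf}
If $X$ is liftable and satisfies \eqref{star}, then $X$ contains a cylinder.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:volume}, there is a plt extraction with $(K_T+S)^2=K_X^2-4/N_P>0$. We apply Lemma \ref{lem:ray}. Case (a) is settled by Lemma \ref{lem:cyl}(2), and case (c) by Lemma \ref{lem:curve}. Consider case (b). If $n(S)\leq2$, then $V\setminus S_V\subset X$ contains a cylinder by Lemma \ref{lem:cyl}. If $n(S)=3$, then $S\subset E$ by Lemma \ref{lem:volume}(1), and Lemma \ref{lem:end} applies.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:5}

\subsection{Reduction to Picard rank one}

\begin{proposition}\label{prop:MMP}
A log del Pezzo surface $X$ contains a cylinder if and only if one of the following holds.
\begin{enumerate}[(a)]
\item There is a $\P^1$-fibration on $Y$ whose general fiber $F$ satisfies $E\cdot F\leq1$.
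\item There are a birational morphism $g\colon Y\to Y_1$ onto a smooth surface and a chain $\Gamma\subset Y_1$ supporting a divisor of positive self-intersection. The components of $\Gamma$ are images of negative curves of $Y$, and each component of $g_*E$ lies in $\Gamma$ or is disjoint from it.
\item There is a birational morphism $Y\to V$ contracting $E$, where $V$ is a log del Pezzo surface of rank one containing a cylinder.
\end{enumerate}
\end{proposition}

\begin{proof}
Each condition is sufficient by Lemma \ref{lem:cyl}. Conversely, let $\LL$ be the pencil of a cylinder in $Y\setminus E$. The divisor $K_Y+E$ is not pseudoeffective. The cone of curves of $Y$ is polyhedral, because $Y$ carries a klt boundary with nef and big anti-log canonical divisor.

We run a $(K_Y+E)$-minimal model program with scaling of $\LL$. On the $i$th pair $(V_i,B_i)$, we contract the $(K_{V_i}+B_i)$-negative extremal ray for which
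\[
r_i\coloneqq\frac{\LL\cdot C_i}{-(K_{V_i}+B_i)\cdot C_i}\geq0
\]
is smallest, where $C_i$ spans the ray. Then $\LL+r_i(K_{V_i}+B_i)$ is nef. So is its pushforward, whence $r_i\leq r_{i+1}$. If the program ends with a fibration over a curve, then (a) holds.

Otherwise, it ends with a dlt pair $(V,B)$ of rank one such that $K_V+B+t\LL\equiv0$, where $t>0$ and $tr_i\leq1$ for all $i$. Thus $(K_{V_i}+B_i+t\LL)\cdot C_i\leq0$ at every step. Consequently,
\begin{equation}\label{eq:monotone}
A_G(V,B+t\LL)\geq A_G(Y,E+t\LL)
\end{equation}
for every $G$. For a curve $G\subset Y$, the right side is $0$ if $G\subset E$, and $1$ otherwise. By Lemma \ref{lem:NF}, we have $A_H(V,B+t\LL)\leq-1$.

Suppose that $B\neq0$. If $B$ is irreducible, then $n(B)\leq2$ by Lemma \ref{lem:three}. If $B$ is reducible, then any two components meet, and each intersection point has coefficient one in the different. Since the different on each component has degree less than two, $B$ has exactly two components. They are rational, they meet once, and each contains at most one singular point of $V$. In both cases, the preimage of $B$ on $\widetilde V$ is a chain, and (b) holds with $Y_1=\widetilde V$.

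Suppose that $B=0$. Then $V$ is a log del Pezzo surface. Corollary \ref{cor:Fano} gives a plt extraction $(T,S)$ of $V$ with $-(K_T+S)$ ample and $A_S(V,t\LL)<0$. By \eqref{eq:monotone}, the divisor $S$ does not appear on $Y$, and hence does not appear on $\widetilde V$. Thus $n(S)\leq2$ by Lemma \ref{lem:volume}(1). Lemmas \ref{lem:ray} and \ref{lem:cyl} give a cylinder in $V$, so (c) holds.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) Take a log resolution that is an isomorphism over the cylinder, and apply Proposition \ref{prop:lift} to the inclusion of the cylinder.

(3) This follows from (1) and Propositions \ref{prop:nec} and \ref{prop:suf}.

(2) If $X$ contains a cylinder, then it has a log lift over $W(\Bbbk)$ by Proposition \ref{prop:lift}. Every log lift is cylindrical by Proposition \ref{prop:open}.

Conversely, suppose that $X$ has a cylindrical log lift over some $R$. By Lemma \ref{lem:compare}(2), the pair $(Y',E')$ satisfies one of the conditions in Proposition \ref{prop:MMP}. We show that $(Y,E)$ satisfies the same condition.

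In case (a), the fiber class is nef on $Y$ by Lemma \ref{lem:compare}(1), and (F4) applies. In case (b), Lemma \ref{lem:compare}(3) gives the corresponding morphism $Y\to Y_1$. The images of the corresponding negative curves are integral, with the same arithmetic genera and intersection numbers as on the generic fiber. So they form a chain with the required properties.

In case (c), let $Y'\to V'$ be the given morphism. By Proposition \ref{prop:nec}, the surface $V'$ satisfies \eqref{star}. Apply Lemma \ref{lem:compare}(3) to the morphism from $Y'$ to the minimal resolution of $V'$. On the special fiber, the exceptional curves over $V'$ correspond to a forest with the same weighted graph. Contracting it by (F1) gives a morphism $Y\to V$ that contracts $E$. Here $V$ is a klt surface of rank one with the same Dynkin type as $V'$. The pullbacks of $-K_V$ and $-K_{V'}$ have the same class, so $-K_V$ is ample and $V$ satisfies \eqref{star}. By Lemma \ref{lem:compare}(4) and Proposition \ref{prop:suf}, the surface $V$ contains a cylinder.
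\end{proof}

\subsection{Ampleness cannot be weakened}

\begin{proposition}\label{prop:example}
In every characteristic $p\geq3$, there is a projective klt surface $X$ of rank two, with $-K_X$ nef and big, which contains no cylinder but has a cylindrical log lift over $W(\Bbbk)$.
\end{proposition}

\begin{proof}
We use a standard criterion on a weak del Pezzo surface (see \cite[(3.2)]{LNS}). A class $v$ with $v^2=K\cdot v=-1$ is the class of a $(-1)$-curve if it is nonnegative on all $(-2)$-curves.

Let $X_0$ be a Du Val del Pezzo surface of type $2\mathsf A_1+2\mathsf A_3$. It has rank one and degree one. It exists for $p\neq2$ by \cite{KN23}, and it is log liftable over $W(\Bbbk)$ by \cite[Theorem 1.7]{KN22}. Let $E_1+E_2+E_3$ be one of the two chains of type $\mathsf A_3$ on its minimal resolution $Y_0$. By the criterion, there is a $(-1)$-curve $\Delta$ such that $\Omega\coloneqq\Delta+E_1+E_2+E_3$ is an anticanonical cycle.

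Some $(-1)$-curve $M\neq\Delta$ meets $E_1$ or $E_3$. Otherwise, $E_1-E_3$ would have even intersection with all negative curves. These generate the unimodular lattice $\Pic(Y_0)$, so $E_1-E_3\sim2v$ with $v^2=-1$ and $K_{Y_0}\cdot v=0$, contrary to Riemann--Roch. We may assume that $M$ meets $E_1$ at a point $q$. Since $M\cdot\Omega=1$, the point $q$ is not a node of $\Omega$.

Let $Y$ be the blow-up of $q$, with exceptional curve $G$. Let $X$ be obtained by contracting the strict transforms of all $(-2)$-curves of $Y_0$. The chain $E_1+E_2+E_3$ now has self-intersections $-3,-2,-2$. The induced morphism $\sigma\colon X\to X_0$ satisfies $K_X=\sigma^*K_{X_0}+G$. On $X$, we have $-K_X\sim\Delta$ and $\Delta^2=-1+\frac{3+2+5}{7}=\frac37$. Hence $-K_X$ is nef and big. On $Y$, the curve $M$ is disjoint from $\Omega$, so $K_X\cdot M=0$. Thus $-K_X$ and $-\sigma^*K_{X_0}$ span the nef cone of $X$.

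Suppose that $X$ contains a cylinder. Its pencil is nef, so $t\LL\equiv-\sigma^*K_{X_0}-yG$ for some $t>0$ and $0\leq y\leq1$. Then $A_G(X_0,t\LL)=2-y\geq1$. Lemma \ref{lem:NF} and Corollary \ref{cor:Fano} give a point $P\in X_0$ with $N_P>4$, which does not exist. So $X$ contains no cylinder.

Take a log lift of $X_0$ over $W(\Bbbk)$. The weak del Pezzo surface $Y_0'$ has finitely many $(-1)$-curves. So we can lift $q$ to a section of the lift of $E_1$ whose generic point $q'$ lies on none of them. Blowing up this section gives a log lift of $X$. We keep the names of the curves on $Y'$.

Contract $\Delta,E_3,E_1$ on $Y'$ in this order. On the resulting surface $W$, the curve $E_2$ is a nodal anticanonical curve. Thus $W$ is a weak del Pezzo surface of degree three. On $W$, we have $G^2=0$ and $K_W\cdot G=-2$. Let $C$ be a $(-2)$-curve on $W$; it is disjoint from $E_2$. The Hodge index theorem gives $3(G+C)^2\leq4$, so $G\cdot C\leq1$. If $G\cdot C=1$, then $C$ would give a $(-1)$-curve on $Y_0'$ through $q'$. Hence $G\cdot C=0$.

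By the criterion, $-K_W-G$ is the class of a $(-1)$-curve $J$. It is disjoint from all $(-2)$-curves and satisfies $J\cdot E_2=1$, so it avoids the node. On $Y'$, the curves $J,E_2,E_3,E_1$ can be contracted in this order to a smooth point. Contracting also the rest of $E'$ gives a Du Val del Pezzo surface of rank one, degree four and type $2\mathsf A_1+\mathsf A_3$. It contains a cylinder by Proposition \ref{prop:suf}, and therefore so does $Y'\setminus E'$.
\end{proof}

\end{document}
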